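\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bff{\mathbf f}
\def\bx{\mathbf x}
\def\bu{\mathbf u}
\def\eps{\varepsilon}
\def\reals{\mathbb R}
\def\scriptk{{\mathcal K}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\setcounter{tocdepth}{1}

\title[Christ's trilinear oscillatory integral inequality]
{A Short Proof of Christ's \\ Trilinear Oscillatory Integral Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Christ asserts that trilinear oscillatory integral forms with
nondegenerate real analytic phases decay on $L^2\times L^2\times L^2$ like
$|\lambda|^{-\gamma}$ for some $\gamma>\frac12$. A short, self-contained proof
is given. The form is majorized by a positive integral of short-time Fourier
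transforms, which is then estimated by the inequalities of H\"older and
Cauchy--Schwarz. The method also yields explicit exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the trilinear forms
\begin{equation}\label{form}
T_\lambda^\phi(\bff)=\int_{[0,1]^3}e^{i\lambda\phi(\bx)}
\prod_{j=1}^3 f_j(x_j)\,d\bx ,
\end{equation}
where the phase $\phi$ is real-valued, $\lambda$ is a real parameter, and
$\bff=(f_1,f_2,f_3)$ is a triple of functions of one variable. The problem is
to find the rate at which \eqref{form} decays as $|\lambda|\to\infty$ when
nothing is known about the $f_j$ except their size.

\subsection{Background}
If $\partial^2\phi/\partial x_1\partial x_2$ has no zeros, then freezing $x_3$
and applying H\"ormander's bilinear inequality \cite{hormander} gives the rate
$|\lambda|^{-1/2}$. The multilinear theories of Phong--Stein--Sturm \cite{PSS}
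and Gilula--Gressman--Xiao \cite{GGX} allow much more degenerate phases, but do
not give a faster rate for \eqref{form}. Christ \cite[Theorem~4.1]{christ}
identified an obstruction to faster decay, rank one degeneracy, and proved that
it is the only one for analytic phases whose three mixed second derivatives
have no zeros. From this he deduced a smoothing inequality for curved planar
$3$-webs. See \cite{padova} for lectures on the subject, and \cite{CDR},
\cite{hsulin} for related smoothing inequalities.

Christ's proof, in \cite[\S\S12--13]{christ}, is the only one known to us. It
first reduces to bounded functions by interpolation, and then to bandlimited
ones. These are expanded in Fourier series on intervals of length
$\lambda^{-1/2}$, and the coefficients are divided into large and small. The
small ones are handled by discarding nonstationary terms and counting the rest.
The large ones lead to a sublevel set defined by three measurable functions,
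which are replaced one after another, on successively smaller sets, by members
of compact families of analytic functions.

\subsection{Content of paper}
We prove Christ's theorem with no interpolation, no decomposition of the $f_j$,
and no error terms. The idea is to state the sublevel set bound for weights that
may be spread over arbitrarily many frequencies. The normalized square of the
short-time Fourier transform of any $L^2$ function is such a weight, so large
and small coefficients need not be separated. One application of H\"older's
inequality then reduces the theorem, with its $L^2$ norms, to a bound involving
only two weights. That bound follows from the Cauchy--Schwarz inequality and an
integration by parts.

The results are stated in \S\ref{section:results}. The whole proof of Christ's
theorem is in \S\ref{section:reduction} and \S\ref{section:sublevel}. The last
two sections, on explicit exponents and on $C^\infty$ phases, are supplements.

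Several ingredients are borrowed. The scale $\lambda^{-1/2}$, the passage to
sublevel sets of $\nabla\phi$, and the idea of freezing a point in order to
produce a degenerate hypersurface all come from \cite{christ}. Wave packet
transforms are a classical tool for oscillatory integrals \cite{CF}, and a
related time-frequency decomposition was applied to multilinear forms by
Gressman and Urheim \cite{GU}. Lemma~\ref{lemma:main} is a weak form of the
$L^p$ improving property of averages along curves \cite{CNSW}, \cite{TW}, and
its proof follows the practice, familiar from \cite{christ98} and \cite{TW}, of
moving alternately along two families of curves. No theorem from these works is
assumed.

\section{Nondegeneracy and statement of results}\label{section:results}

We write $\phi_j=\partial\phi/\partial x_j$ and
$\phi_{jl}=\partial^2\phi/\partial x_j\partial x_l$. Positive constants $C,c$
may depend on $\phi$ and on fixed cubes and cutoff functions, and on nothing
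else.

\begin{definition}[\cite{christ}]
A real analytic function $\phi$ is \emph{rank one degenerate} on an analytic
hypersurface $H$ if there are real analytic functions $h_j$ of one variable such
that the full gradient of $\phi(\bx)-\sum_{j=1}^3h_j(x_j)$ vanishes at every
point of $H$.
\end{definition}

The notion is local, as it is in the arguments of \cite{christ}: the
hypersurface may be arbitrarily small, and the $h_j$ need only be defined near
its projections.

\begin{theorem}[Christ]\label{mainthm}
Let $\phi$ be real-valued and real analytic in an open set $U\supset[0,1]^3$.
Assume that $\phi$ is rank one degenerate on no hypersurface in $U$, and that
$\phi_{12},\phi_{13},\phi_{23}$ have no zeros in $[0,1]^3$. Then there are
$\gamma>\frac12$ and $C<\infty$ such that
\begin{equation}\label{mainineq}
|T_\lambda^\phi(\bff)|\le C|\lambda|^{-\gamma}\prod_{j=1}^3\norm{f_j}_2
\end{equation}
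for all $f_j\in L^2(\reals)$ and all real $\lambda\ne0$.
\end{theorem}

No value of $\gamma$ is given in \cite{christ}. Our proof supplies one, which is
simplest to state in terms of the function
\[
\scriptk=\phi_{23}\,\partial_1\log\Big|\frac{\phi_{12}}{\phi_{13}}\Big|
+\phi_{13}\,\partial_2\log\Big|\frac{\phi_{23}}{\phi_{12}}\Big|
+\phi_{12}\,\partial_3\log\Big|\frac{\phi_{13}}{\phi_{23}}\Big| .
\]

\begin{theorem}\label{thm:explicit}
Let $\phi$ be real-valued and $C^\infty$ near $[0,1]^3$. Assume that
$\phi_{12},\phi_{13},\phi_{23}$ and $\scriptk$ have no zeros in $[0,1]^3$. Then
for $|\lambda|\ge2$,
\begin{align}
|T_\lambda^\phi(\bff)|&\le C|\lambda|^{-5/8}(\log|\lambda|)^{1/4}
\prod_{j=1}^3\norm{f_j}_2, \label{explicit2}\\
|T_\lambda^\phi(\bff)|&\le C|\lambda|^{-3/4}(\log|\lambda|)^{1/2}
\prod_{j=1}^3\norm{f_j}_\infty. \label{explicitinfty}
\end{align}
\end{theorem}

We do not claim that these exponents are optimal.

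\section{Reduction to a weighted sublevel set bound}\label{section:reduction}

\begin{definition}
Let $0<\eps\le1$. A continuous function $w:\reals^2\to[0,1]$ is
\emph{$\eps$-thin} if $\int_\reals w(t,\xi)\,d\xi\le\eps$ for every
$t\in\reals$.
\end{definition}

\begin{lemma}\label{lemma:main}
Let $\phi$ be as in Theorem~\ref{mainthm}. For each point of $[0,1]^3$ there are
a closed cube $Q\subset U$ centered at that point, $\delta>0$, and $C<\infty$
such that
\begin{equation}\label{twoweights}
\int_Q w_1(x_1,\phi_1(\bx))\,w_2(x_2,\phi_2(\bx))\,d\bx\le C\eps^{1+\delta}
\end{equation}
for all $\eps\in(0,1]$ and all $\eps$-thin $w_1,w_2$.
\end{lemma}

The lemma is proved in \S\ref{section:sublevel}. We first deduce the theorem
from it.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We may assume that each $f_j$ vanishes outside $[0,1]$ and that
$\norm{f_j}_2\le1$. Bounded $\lambda$ are trivial, and conjugation changes the
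sign of $\lambda$, so let $\lambda$ be large and positive. Set
$\eps=\lambda^{-1/2}$. By a finite partition of unity, it is enough to estimate
\[
T=\int_{\reals^3}e^{i\lambda\phi(\bx)}\eta(\bx)\prod_j f_j(x_j)\,d\bx ,
\]
where $\eta\in C^\infty$ is supported in the interior of a cube $Q$ given by
Lemma~\ref{lemma:main}. We take these cubes so small that
$\phi_{12},\phi_{13},\phi_{23}$ have no zeros in $Q$.

\smallskip\noindent\emph{Majorization by a positive form.}
Fix a real $\chi\in C_0^\infty(-1,1)$ with $\int\chi^2=1$, and define
\[
V_j(t,\xi)=\int_\reals f_j(t+\eps u)\chi(u)e^{i\xi u/\eps}\,du .
\]
For small $\eps$, translation invariance of Lebesgue measure gives
\begin{equation}\label{averaged}
T=\int_Q\int_{\reals^3}e^{i\lambda\phi(\bx+\eps\bu)}\eta(\bx+\eps\bu)
\prod_j f_j(x_j+\eps u_j)\chi(u_j)^2\,d\bu\,d\bx .
\end{equation}
Since $\lambda\eps^2=1$, Taylor's theorem shows that the functions
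\[
a_\bx(\bu)=e^{i\lambda[\phi(\bx+\eps\bu)-\phi(\bx)-\eps\nabla\phi(\bx)\cdot\bu]}
\,\eta(\bx+\eps\bu)\prod_j\chi(u_j),
\]
which are supported in $[-1,1]^3$, are bounded in $C^4$ uniformly in $\bx\in Q$
and $\eps$. Hence
$a_\bx(\bu)=\int_{\reals^3}b_\bx(\theta)e^{i\theta\cdot\bu}\,d\theta$ with
$|b_\bx(\theta)|\le C(1+|\theta|)^{-4}$. The inner integral in \eqref{averaged}
therefore equals
\[
e^{i\lambda\phi(\bx)}\int_{\reals^3}b_\bx(\theta)
\prod_jV_j\big(x_j,\phi_j(\bx)+\eps\theta_j\big)\,d\theta ,
\]
and consequently
\begin{equation}\label{positive}
|T|\le C\sup_{\theta\in\reals^3}\int_Q
\prod_j\big|V_j\big(x_j,\phi_j(\bx)+\eps\theta_j\big)\big|\,d\bx .
\end{equation}

\smallskip\noindent\emph{H\"older's inequality.}
Fix $\theta$, and define the continuous functions
\[
m_j(t)=1+2\pi\int_\reals|f_j(t+\eps u)\chi(u)|^2\,du,
\qquad
w_j(t,\xi)=\frac{|V_j(t,\xi+\eps\theta_j)|^2}{m_j(t)} .
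\]
Then $w_j\le1$ by Cauchy--Schwarz, and $\int w_j(t,\xi)\,d\xi\le\eps$ by
Plancherel's theorem. Thus $w_j$ is $\eps$-thin. Also $\int_Im_j\le|I|+2\pi$ for
every interval $I$.

Write $M_j=m_j(x_j)$ and $W_j=w_j(x_j,\phi_j(\bx))$. For $j\ne l$,
\begin{equation}\label{oneweight}
\int_QM_jM_lW_j\,d\bx\le C\eps .
\end{equation}
To see this, integrate first in the remaining variable $x_n$, on which $M_jM_l$
does not depend. Since $|\phi_{jn}|\ge c$, the substitution $\xi=\phi_j(\bx)$
gives $\int W_j\,dx_n\le C\eps$. Then integrate $M_jM_l$ in $x_j$ and $x_l$.

The integrand in \eqref{positive} is
\[
\prod_j(M_jW_j)^{1/2}
=(M_1M_2W_1)^{1/4}(M_2M_3W_2)^{1/4}(M_3M_1W_3)^{1/4}(W_1W_2W_3)^{1/4}.
\]
By H\"older's inequality, \eqref{oneweight}, the bound $W_3\le1$, and
Lemma~\ref{lemma:main},
\[
|T|\le C\eps^{3/4}\,\eps^{(1+\delta)/4}=C\lambda^{-\frac12-\frac\delta8}.
\qedhere
\]
\end{proof}

\section{Proof of the weighted sublevel set bound}\label{section:sublevel}

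We need the standard sublevel form of van der Corput's lemma (see \cite{CCW}),
and include its proof.

\begin{lemma}\label{lemma:vdc}
Let $k\ge1$. If $g$ is smooth and real-valued on an interval and
$|g^{(k)}|\ge1$ there, then $|\{|g|\le r\}|\le C_kr^{1/k}$ for all $r>0$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$ put $\rho=r^{1/k}$. The set where
$|g^{(k-1)}|<\rho$ is an interval of length at most $2\rho$. Its complement
consists of at most two intervals. By induction, applied to $g/\rho$, each of
them contributes at most $C_{k-1}(r/\rho)^{1/(k-1)}=C_{k-1}\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
Translate the given point to the origin, and subtract a linear function from
$\phi$ so that $\nabla\phi(0)=0$. This merely translates the weights. Because
$\phi_{13}(0)$ and $\phi_{23}(0)$ are nonzero, both $(x_1,x_2,\phi_1)$ and
$(x_1,x_2,\phi_2)$ are analytic coordinate systems near $0$. So there are
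analytic functions $A,B$, defined near $0$ and vanishing there, with
\[
\phi_1=A(x_1,x_2,\phi_2),\qquad \phi_2=B(x_1,x_2,\phi_1).
\]
The maps $A(s,t,\cdot)$ and $B(s,t,\cdot)$ are inverse to one another. Define
\[
\Xi(s,\alpha,s',t)=A\big(s',t,B(s,t,\alpha)\big),
\qquad J=\partial\Xi/\partial t .
\]
In words: start at the point where $(x_1,x_2,\phi_1)=(s,t,\alpha)$, and move
with $x_2$ and $\phi_2$ held fixed until $x_1=s'$. The new value of $\phi_1$ is
$\Xi$. In particular $\Xi(s,\alpha,s,t)=\alpha$, so $J(0)=0$.

\smallskip\noindent\emph{Step 1: $J(0,0,s',t)$ does not vanish identically near
$(s',t)=(0,0)$.}
Suppose that it does. Then $\Xi(0,0,s',t)$ is independent of $t$, that is,
\begin{equation}\label{frozen}
A(s',t,g_2(t))=g_1(s'),
\quad\text{where } g_1(s')=A(s',0,0),\ \ g_2(t)=B(0,t,0).
\end{equation}
Let $h_j$ be a primitive of $g_j$, and put $\psi=\phi-h_1(x_1)-h_2(x_2)$. Since
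$\psi_2(0)=0$ and $\psi_{12}(0)\ne0$, the equation $\psi_2=0$ defines an
analytic hypersurface $H=\{x_1=\kappa(x_2,x_3)\}$ through $0$. On $H$ we have
$\phi_2=g_2(x_2)$, hence $\phi_1=g_1(x_1)$ by \eqref{frozen}. Thus
$\psi_1=\psi_2=0$ on $H$. By the chain rule, the function
$\psi(\kappa(x_2,x_3),x_2,x_3)$ has gradient $(0,\psi_3)$. It is therefore a
function $h_3(x_3)$ of $x_3$ alone, and $\psi_3=h_3'(x_3)$ on $H$. So the
gradient of $\phi-\sum_jh_j(x_j)$ vanishes on $H$, contrary to hypothesis.

\smallskip\noindent\emph{Step 2: A bound for one weight.}
By Step 1 and analyticity, there are $k\ge1$ and a unit vector $v\in\reals^2$
with $(v\cdot\nabla_{s',t})^kJ(0)\ne0$. Choose a closed interval $I$ centered at
$0$ such that $\Xi$ is analytic near $I^4$ and
$|(v\cdot\nabla_{s',t})^kJ|\ge c$ on $I^4$. We claim that
\begin{equation}\label{gain}
\iint_{I^2}w_1(s',\Xi)\,ds'\,dt\le C\eps^{1/(2k+1)}
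\quad\text{for every }(s,\alpha)\in I^2 .
\end{equation}
Lemma~\ref{lemma:vdc}, applied on the segments in $I^2$ parallel to $v$, shows
that the set where $|J|\le r$ contributes at most $Cr^{1/k}$. Next, the function
$\Omega(s',\xi)=\int_{-\infty}^\xi w_1(s',\zeta)\,d\zeta$ takes values in
$[0,\eps]$, so an integration by parts gives
\[
\int_Iw_1(s',\Xi)\,J^2\,dt
=\int_IJ\,\frac{\partial}{\partial t}\big[\Omega(s',\Xi)\big]\,dt\le C\eps .
\]
Hence the set where $|J|>r$ contributes at most $C\eps r^{-2}$. The choice
$r=\eps^{k/(2k+1)}$ proves \eqref{gain}.

\smallskip\noindent\emph{Step 3: Cauchy--Schwarz.}
Choose a closed interval $I_0\subset I$ centered at $0$ such that on $I_0^3$ we
have $A\in I$, $|\partial_\beta A|\ge c$, and $B(s,t,A(s,t,\beta))=\beta$.
Choose $Q$ so small that the coordinates $(s,t,\beta)=(x_1,x_2,\phi_2)$ are
valid on $Q$ and map it into $I_0^3$. The integral $S$ in \eqref{twoweights}
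then satisfies
\[
S\le C\iint_{I_0^2}w_2(t,\beta)
\Big(\int_{I_0}w_1(s,A(s,t,\beta))\,ds\Big)\,dt\,d\beta .
\]
Apply Cauchy--Schwarz, using $\iint_{I_0^2}w_2^2\le C\eps$, and then replace the
variable $\beta$ by $\alpha=A(s,t,\beta)$:
\begin{equation}\label{CS}
\begin{aligned}
S^2&\le C\eps\int_{I_0^4}w_1(s,A(s,t,\beta))\,w_1(s',A(s',t,\beta))
\,d\beta\,ds\,ds'\,dt\\
&\le C\eps\iint_{I^2}w_1(s,\alpha)
\Big(\iint_{I^2}w_1(s',\Xi)\,ds'\,dt\Big)\,ds\,d\alpha .
\end{aligned}
\end{equation}
By \eqref{gain} and the thinness of $w_1$, this is at most
$C\eps^{2+1/(2k+1)}$. Thus \eqref{twoweights} holds with $\delta=1/(4k+2)$.
\end{proof}

The proof of Theorem~\ref{mainthm} is now complete.

\section{Proof of Theorem~\ref{thm:explicit}}\label{section:explicit}

We keep the notation of \S\ref{section:reduction} and \S\ref{section:sublevel}.
The bounds \eqref{positive} and \eqref{oneweight}, the construction of $\Xi$,
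and the computation \eqref{CS} require only that $\phi$ be smooth with
nonvanishing mixed second derivatives.

Put $p=A_t/A_\beta$, with subscripts denoting derivatives of $A(s,t,\beta)$.
Differentiating $A(s,t,B(s,t,\alpha))=\alpha$ in $t$ gives $B_t=-p(s,t,\beta)$,
where $\beta=B(s,t,\alpha)$. Hence
\[
J=A_\beta(s',t,\beta)\,\big[p(s',t,\beta)-p(s,t,\beta)\big].
\]
Differentiating $\phi_1=A(x_1,x_2,\phi_2)$ in $x_2$ and in $x_3$ gives
$p=\phi_{12}\phi_{23}/\phi_{13}-\phi_{22}$. In the coordinates $(s,t,\beta)$ we
have $\partial_s=\partial_1-(\phi_{12}/\phi_{23})\partial_3$. When this is
applied to $p$ the two terms containing $\phi_{123}$ cancel, leaving
\[
\partial_sp=(\phi_{12}/\phi_{13})\,\scriptk\ne0 .
\]
So $|J|\ge c|s-s'|$ on $I^4$ if $I$ is small. The substitution $\xi=\Xi$ now
gives, in place of \eqref{gain},
\[
\int_Iw_1(s',\Xi)\,dt\le C\min\big(1,\eps|s-s'|^{-1}\big).
\]

Repeat Step 3 with $w_1$ replaced by $m_1^{1/2}w_1$ and $w_2$ by
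$(m_2w_2)^{1/2}$. Since $\iint_{I_0^2}m_2w_2\le C\eps$, we obtain
\begin{multline*}
\Big(\int_Q(M_1M_2)^{1/2}W_1W_2^{1/2}\,d\bx\Big)^2\\
\le C\eps^2\iint_{I^2}\big(m_1(s)m_1(s')\big)^{1/2}
\min\big(1,\eps|s-s'|^{-1}\big)\,ds\,ds'
\le C\eps^3\log\lambda .
\end{multline*}
The last step uses $(m_1(s)m_1(s'))^{1/2}\le m_1(s)+m_1(s')$ and
$\int_Im_1\le C$. The function $\scriptk$ is invariant under cyclic permutations
of the coordinates. Therefore, if $Q$ is small enough,
\begin{equation}\label{improved}
\int_Q(M_jM_l)^{1/2}W_jW_l^{1/2}\,d\bx\le C\eps^{3/2}(\log\lambda)^{1/2}
\end{equation}
for each of the pairs $(j,l)=(1,2),(2,3),(3,1)$.

Since $W_j^{1/2}\le W_j^{5/12}$, the integrand in \eqref{positive} satisfies
\[
\prod_j(M_jW_j)^{1/2}\le\prod_{(j,l)}
\big[(M_jM_l)^{1/2}W_jW_l^{1/2}\big]^{1/6}\,\big[M_jM_lW_j\big]^{1/6},
\]
the product being taken over those three pairs. H\"older's inequality,
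\eqref{oneweight}, and \eqref{improved} give
$|T|\le C\eps^{5/4}(\log\lambda)^{1/4}$, which is \eqref{explicit2}.

If $\norm{f_j}_\infty\le1$ for each $j$, then $1\le M_j\le1+2\pi$, and the same
integrand is at most $C\prod_{(j,l)}(W_jW_l^{1/2})^{1/3}$. H\"older's inequality
and \eqref{improved} give $|T|\le C\eps^{3/2}(\log\lambda)^{1/2}$, which is
\eqref{explicitinfty}. \qed

\section{Remarks on the hypotheses}

\noindent(1)\
The proof of Theorem~\ref{mainthm} gives $\gamma=\frac12+\frac1{32k+16}$, where
$k$ is the largest of the orders of vanishing that occur in Step 2 for the
finitely many cubes $Q$.

\medskip\noindent(2)\
Analyticity was used only to show that $J(0,0,\cdot,\cdot)$ is not flat, meaning
that it does not vanish to infinite order at $0$. Suppose that $\phi$ is merely
$C^\infty$ and that this function is flat. Then \eqref{frozen} holds up to a
flat error, so on $H$ we have $\psi_2=0$ while $\psi_1$ is flat. The function
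$\Psi=\psi(\kappa(x_2,x_3),x_2,x_3)$ thus has gradient $(0,\psi_3)$ up to flat
errors. With $h_3(x_3)=\Psi(0,x_3)$ it follows that $\Psi-h_3$ is flat, and
hence so is the restriction of $\psi_3-h_3'$ to $H$.

Consequently \eqref{mainineq} holds for a $C^\infty$ phase with nonvanishing
mixed second derivatives, provided that there are no smooth functions $h_j$ and
smooth hypersurface $H$ for which the restriction of
$\nabla(\phi-\sum_jh_j(x_j))$ to $H$ vanishes to infinite order at some point.
This is \cite[Theorem~5.4]{christ}, for which the details are omitted there.

\end{document}
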